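\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\nn}{\nonumber}
\newcommand{\Ec}{E_{\rm cut}}
\newcommand{\cN}{\mathcal{N}}
\title{\bf Radiative Leptonic B Decays\\ with Electromagnetic Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the heavy quark limit, we derive a QCD$\times$QED factorization formula for
$B\to\ell\nu_\ell\gamma$ and $B_{s(d)}\to\nu\bar\nu\gamma$ with an energetic
photon. It gives the correction of relative order $\alpha$, which is missing
from the present three-loop QCD predictions. We obtain all short-distance terms
in closed form on the Dalitz plot. The charged lepton induces a second,
spin-flip distribution amplitude at leading power. It also multiplies the
evolution by a factor that has no QCD corrections through order
$\alpha\alpha_s^2$. Apart from the point-like radiation of the lepton, the terms
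from scales above 1~GeV raise $Br(B\to\ell\nu_\ell\gamma)$ for $E_\gamma>1$~GeV
by $2.5\%$, of which $1.3\%$ is the known electroweak logarithm. We calculate
the hadronic remainder in the weak binding limit, which suggests another $1\%$.
For $B_{s(d)}\to\nu\bar\nu\gamma$ the estimated correction is $-0.1\%$.
\end{abstract}

\section{Introduction}

The rate of the purely leptonic decay $B\to\ell\nu_\ell$ is proportional to
$f_B^2|V_{ub}|^2m_\ell^2$. It is therefore very small for $\ell=e,\mu$, and
$B_{s(d)}\to\nu\bar\nu$ does not occur for massless neutrinos. A photon radiated
from the quarks removes this helicity factor \cite{BGW}. Geng, Lih and Zhang
\cite{GLZ} evaluated the $B\to\gamma$ form factors $F_V$ and $F_A$ in a light
front quark model. They obtained branching ratios of $3.7\times10^{-6}$ for
$B\to\mu\nu_\mu\gamma$ and $5.0\times10^{-8}$ for $B_s\to\nu\bar\nu\gamma$.

For photon energies $E_\gamma\gg\Lambda\equiv\Lambda_{QCD}$, quark models have
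since been replaced by the factorization formula \cite{KPY,DGS,LPW,BHLN}
\begin{equation}
F_V=F_A=\frac{Q_uM_B\tilde f_B}{2E_\gamma}\,C_1
\int_0^\infty\frac{d\omega}{\omega}\,J(\omega)\,\phi_+(\omega)\,,
\label{qcd}
\end{equation}
valid at leading power in $\Lambda/m_b$. Here $C_1$ and $J$ are the hard and jet
functions, $\tilde f_B$ is the static decay constant, and $\phi_+$ is the
light-cone distribution amplitude, with inverse moment $1/\lambda_B$. The hard
function \cite{Fael}, the jet function and the evolution of $\phi_+$
\cite{Huang,Liu} are now known to three loops. Power corrections have been
studied in Refs.~\cite{BR,BBJW,Cui}, $\phi_+$ is being calculated on the lattice
\cite{lat}, and Belle and LHCb have searched for the decay \cite{exp}.

These predictions are all of lowest order in the electromagnetic coupling. At
the next order a virtual photon connects the lepton to the quarks, and the
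amplitude can no longer be written in terms of $F_V$ and $F_A$. Corrections of
this order are known to matter in $\pi\to e\nu\gamma$ \cite{BKV}. For $B$ mesons,
the closest work is the QCD$\times$QED factorization of $B_s\to\mu^+\mu^-$
\cite{BBS}, of two-body hadronic and semileptonic decays \cite{BBTV,BBFV}, and of
$B\to\mu\nu_\mu$ \cite{CKN,CFKN}, together with the study of the associated
distribution amplitudes \cite{BBTV2,FN}. We take from this work the use of soft
functions containing a lepton Wilson line, and their subtraction. To our
knowledge, $B\to\ell\nu_\ell\gamma$ with an energetic photon has not been
treated. Its new feature is that the lepton makes an arbitrary angle with the
light ray on which the meson is probed.

In this paper, we extend Eq.~(\ref{qcd}) to QCD$\times$QED. Our main results are
the factorization formula (\ref{fact}), the evolution equation (\ref{rge}) and
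the corrected rate (\ref{main}), in which the three-loop QCD prediction enters
as a factor. The hadronic part of the correction reduces to two functions of the
lepton--photon angle. We calculate them for a weakly bound meson, which for the
physical $B$ is only an estimate. We do not treat the region
$E_\gamma\sim\Lambda$.

Sec.~2 contains the effective Hamiltonian and its one-loop matrix element. In
Sec.~3, we derive the factorization formula and study its soft functions. The
branching ratios are discussed in Sec.~4, and Sec.~5 concludes.

\section{Effective Hamiltonian}

We consider $B^-(M_Bv)\to\gamma(q)\,\ell^-(p)\,\bar\nu_\ell(p_\nu)$, with
$q=E_\gamma n$, $p\simeq E_\ell n_\ell$ and $n\cdot v=n_\ell\cdot v=1$. We use the
variables
\begin{equation}
x=\frac{2E_\gamma}{M_B},\quad y=\frac{2E_\ell}{M_B},\quad
\lambda=\frac{x+y-1}{x},\quad
\sigma=\frac{n\cdot n_\ell}{2}=\sin^2\frac{\theta}{2}=\frac{\lambda}{y}\,,
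\end{equation}
where $\theta$ is the lepton--photon angle in the $B$ rest frame. At leading
power $m_b$ and $M_B$ can be identified. We write
\begin{equation}
L_x=\ln\frac{xm_b}{\mu},\qquad L_y=\ln\frac{ym_b}{\mu},\qquad
L_\sigma=\ln\sigma-i\pi\,.
\end{equation}
The charges $Q_u=2/3$ and $Q_\ell=-1$ on the open fermion lines are kept as
independent parameters, with $Q_b=Q_u+Q_\ell$.

With $G_F$ taken from muon decay, the Hamiltonian is \cite{Sirlin,CFKN}
\begin{align}
H_{eff}&=\frac{4G_F}{\sqrt2}V_{ub}\,K\;
\bar u\gamma^\mu P_Lb\;\bar\ell\gamma_\mu P_L\nu_\ell\,,\nn\\
K&=1+\frac{\alpha Q_uQ_\ell}{4\pi}
\left(6\ln\frac{\mu}{M_Z}+\frac{11}{2}\right).
\label{K}
\end{align}
This holds in the $\overline{\rm MS}$ scheme in $d=4-2\epsilon$ dimensions, with
\begin{equation}
\gamma^\mu\gamma^\nu\gamma^\rho P_L\otimes\gamma_\mu\gamma_\nu\gamma_\rho P_L
\to(16-4\epsilon)\,\gamma^\mu P_L\otimes\gamma_\mu P_L\,.
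\label{ev}
\end{equation}
If the order of the matrices in one factor is reversed, the coefficient is
$6d-4-(16-4\epsilon)=4-8\epsilon$.

We shall need the on-shell amplitude for $b(m_bv)\to u(q)\,\ell(p)\,\bar\nu$ with
massless final particles and minimally subtracted infrared poles. In spinor
notation the tree amplitude is
\begin{equation}
T=2\langle qp\rangle[\nu b]\,,\qquad |b]=P_Lu_b\,,\qquad P_Ru_b=\slashed v|b]\,.
\end{equation}
At one loop there are three photon exchanges and the field renormalization of
the $b$ quark.

The $b$--$u$ exchange follows from the QCD result \cite{BFPS}, in which the
correction to $\gamma^\mu P_L$ is
$(C_F\alpha_s/4\pi)[c_1\gamma^\mu P_L+(c_2v^\mu+c_3n^\mu)P_R]$, with
\begin{align}
&c_1=z+W(x)-\frac{x\ln x}{1-x}\,,\qquad
c_2+\frac2x\,c_3=\frac{2\ln x}{1-x}\,,\qquad z=3\ln\frac{m_b}{\mu}-2\,,\nn\\
&W(x)=-2L_x^2+2L_x-2\Li(1-x)-\frac{\pi^2}{12}-4\,.
\label{c1}
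\end{align}
The term $z$ is the field renormalization. Conservation of the lepton current
allows the replacement $v^\mu\to q^\mu/m_b$. In units of $\alpha Q_bQ_u/4\pi$,
the vertex graph is therefore $2\langle qp\rangle[\nu|V(x,q)|b]$, where
\begin{equation}
V(x,q)=W(x)+\frac{\ln x}{1-x}\left(\frac{\slashed q\slashed v}{m_b}-x\right).
\end{equation}

A Fierz transformation turns the $b$--$\ell$ graph into the same graph with
$u\leftrightarrow\ell$, so it gives $V(y,p)$. The poles do not spoil this step.
The infrared poles multiply the tree structure in $d$ dimensions, and the
ultraviolet pole multiplies $4-8\epsilon+O(\epsilon^2)$ in both graphs.

The $u$--$\ell$ graph is
\begin{equation}
-ie^2Q_uQ_\ell\int\!\frac{d^dk}{(2\pi)^d}
\frac{[\bar u\gamma_\alpha(\slashed q+\slashed k)\gamma^\mu P_Lb]\,
[\bar\ell\gamma^\alpha(\slashed p-\slashed k)\gamma_\mu P_L\nu]}
{k^2(k+q)^2(k-p)^2}\,.
\end{equation}
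We introduce Feynman parameters and shift $k\to k-aq+bp$. The term quadratic in
$k$ is reduced with Eq.~(\ref{ev}). The term without $k$ is
$2s[(1-a)(1-b)+ab]\,T$, where $s=2q\cdot p=m_b^2xy\sigma$. Its part proportional
to $ab$ has a finite integral and has been reduced in four dimensions. In units
of $(\alpha Q_uQ_\ell/4\pi)T$ the graph equals
\begin{align}
&\Gamma(1+\epsilon)\Big(\frac{\mu^2e^{\gamma_E}}{-s-i0}\Big)^{\epsilon}
\int_{a+b<1}\frac{da\,db}{(ab)^{\epsilon}}
\left[-\frac{8-2\epsilon}{\epsilon}+\frac{2(1-a-b)}{ab}+4\right]\nn\\
&\qquad=\Big(\frac{\mu^2}{-s-i0}\Big)^{\epsilon}
\left[\frac{2}{\epsilon^2}-\frac{\pi^2}{6}-1+O(\epsilon)\right].
\end{align}
Its finite part is
\begin{equation}
U=(L_x+L_y+L_\sigma)^2-\frac{\pi^2}{6}-1\,.
\end{equation}
The photonic correction to $T$ is thus
\begin{equation}
\frac{\alpha}{4\pi}\,2\langle qp\rangle\,
[\nu|\,Q_b^2z+Q_bQ_uV(x,q)+Q_bQ_\ell V(y,p)+Q_uQ_\ell U\,|b]\,.
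\label{hard}
\end{equation}

The Hamiltonian for $b\to s(d)\nu\bar\nu$ has the same chiral structure. Our
formulas apply to it with $Q_\ell\to0$ and $Q_u\to-1/3$.

\section{Form Factors on the Light Cone}

We now take $x$, $y$ and $\sigma$ of order one, and $m_\ell\lesssim\Lambda$. We
use the mode analysis of soft-collinear effective theory, on which the all-order
derivation of Eq.~(\ref{qcd}) also rests \cite{LPW,BHLN}. The outcome is checked
by an explicit one-loop calculation at the end of this section.

Let $\eta=\sqrt{\Lambda/m_b}$. A hard-collinear field along $n$ or $n_\ell$ counts
as $\eta$, and a soft quark field as $\eta^3$. Each interaction of a soft
fermion with hard-collinear fields costs at least one more power of $\eta$.
Besides the $b$ quark and the leptons, the amplitude must involve the spectator
$\bar u$ and an energetic particle along $n$. The cheapest possibilities are the
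following.
\begin{itemize}
\item[(i)] The weak vertex emits a $u$ quark along $n$, which annihilates with
the spectator into the photon. This counts as $\eta^2$.
\item[(ii)] It emits the photon along $n$ and a $u$ quark along $n_\ell$, and the
$u$ quark annihilates with the spectator. This counts as $\eta^3$ or higher.
\item[(iii)] It emits the photon and absorbs the spectator directly. This counts
as $\eta^4$.
\end{itemize}
The external particles are the same in all three cases, so only (i) contributes
at leading power. Its hard coefficient is the amplitude of Sec.~2. As in QCD,
the hadronic component of the photon is power suppressed.

Photons collinear to $n$ couple to the $b$ quark and the lepton only through a
Wilson line of charge $Q_b-Q_\ell=Q_u$. Hence the jet function is independent of
$Q_\ell$ and of the lepton momentum. Its one-loop QCD graphs are all abelian, and
from Refs.~\cite{LPW,BHLN} we get
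\begin{equation}
J(\omega)=1+\frac{C_F\alpha_s+Q_u^2\alpha}{4\pi}
\left(\ln^2\frac{2E_\gamma\omega}{\mu^2}-\frac{\pi^2}{6}-1\right)+\dots
\label{jet}
\end{equation}
Vacuum polarization on the external photon fixes its coupling to be $\alpha(0)$.
The virtuality of the $u$ quark is $-2E_\gamma\omega+i0$, so $J$ is analytic for
${\rm Im}\,\omega<0$, and
\begin{equation}
\frac{J(\omega)}{\omega}=i\int_0^\infty dt\,e^{-i\omega t}\tilde J(t)\,.
\end{equation}

In the same way, photons collinear to the lepton see only the total charge of
the other particles. They give the usual factor for a massive leg \cite{BM},
\begin{equation}
Z_\ell=1+\frac{\alpha Q_\ell^2}{4\pi}
\left(2\ln^2\frac{m_\ell}{\mu}-\ln\frac{m_\ell}{\mu}+\frac{\pi^2}{12}+2\right).
\label{Z}
\end{equation}

Soft gluons and photons couple to the energetic particles through Wilson lines.
The $u$ quark travels from $0$ to $tn$ and leaves the finite line $[tn,0]$. The
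lepton leaves an outgoing line $Y_\ell$ along its velocity. Photons softer than
$\Lambda$ see a point-like meson, described by an incoming line $Y_B$ of charge
$Q_\ell$ along $v$. We divide out their contribution and define
\begin{align}
&\frac{\langle0|\bar u(tn)[tn,0]\,\slashed n\,\Gamma\,h_v(0)\,Y_\ell|B^-\rangle}
{\langle0|Y_\ell Y_B|0\rangle}\nn\\
&\qquad=N\,{\rm tr}\left[\frac{1+\slashed v}{2}\gamma_5
\Big(S_\parallel(t,\sigma)-\frac{\slashed n_{\ell\perp}}{2(1-\sigma)}
S_\perp(t,\sigma)\Big)\slashed n\,\Gamma\right].
\label{soft}
\end{align}
Here the products are time ordered, $h_v$ is the static $b$ field, $\Gamma$ is
any Dirac matrix, and $n_{\ell\perp}=n_\ell-2\sigma v-(1-2\sigma)n$. Soft and
lepton-collinear singularities depend only on the total charge. They cancel in
the ratio, so $Y_\ell$ may be taken along $n_\ell$ there.

The trace form follows from heavy quark spin symmetry. By parity, the matrix in
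round brackets is built from $\slashed v$, $\slashed n$ and
$\slashed n_{\ell\perp}$. The first is absorbed on the left and the second
vanishes on the right, which leaves the two structures shown. We choose the
constant $N$ so that in pure QCD
\begin{equation}
S_\parallel=S_0(t)\equiv\tilde f_B\int_0^\infty d\omega\,e^{-i\omega t}
\phi_+(\omega)\,,\qquad S_\perp=0\,.
\end{equation}
The function $S_\perp$ is of order $\alpha$. It describes a quark pair with one
unit of spin along the photon axis, which is allowed because the lepton breaks
the rotational symmetry about that axis.

The jet function has the Dirac structure $\slashed\varepsilon^*\slashed q$. The
spinor $\slashed\varepsilon^*|q]$ vanishes for one photon helicity and is
proportional to $|q\rangle$ for the other. Taking the trace in Eq.~(\ref{soft})
therefore amounts to the substitution
\begin{equation}
|b]\to\Big(S_\parallel\,\slashed v
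+\frac{S_\perp\,\slashed n_{\ell\perp}}{2(1-\sigma)}\Big)|q\rangle
\label{sub}
\end{equation}
in the hard amplitude. Momentum conservation gives
$[\nu|\slashed p|q\rangle=m_b[\nu|\slashed v|q\rangle$, and so
\begin{equation}
[\nu|\slashed n_{\ell\perp}|q\rangle
=\Big(\frac2y-2\sigma\Big)[\nu|\slashed v|q\rangle
=\frac{2(1-\sigma)}{1-x}\,[\nu|\slashed v|q\rangle\,.
\end{equation}
The decay amplitude is then obtained from the QCD one by replacing $F_V=F_A$ with
\begin{equation}
\mathcal F(x,y)=\frac{Q_uM_B}{2E_\gamma}\,KZ_\ell\;
i\!\int_0^\infty\!dt\,\tilde J(t)
\left[H_\parallel S_\parallel(t,\sigma)
+\frac{H_\perp S_\perp(t,\sigma)}{1-x}\right].
\label{fact}
\end{equation}
Here $H_\parallel$ and $H_\perp$ are the ratios of the hard amplitude to the tree
amplitude for the two spinors in Eq.~(\ref{sub}). For the first spinor,
$\slashed q\slashed v/m_b\to0$ and $\slashed p\slashed v/m_b\to1$, and
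Eq.~(\ref{hard}) gives
\begin{align}
H_\parallel=C_1+\frac{\alpha}{4\pi}\Big\{&Q_b^2z
+Q_bQ_u\Big[W(x)-\frac{x\ln x}{1-x}\Big]\nn\\
&+Q_bQ_\ell\big[W(y)+\ln y\big]+Q_uQ_\ell U\Big\}+O(\alpha\alpha_s)\,.
\label{Hpar}
\end{align}
Since $S_\perp=O(\alpha)$, we need $H_\perp$ only in QCD. For the second spinor
$\slashed q\slashed v/m_b\to x$, so
$H_\perp=1+(C_F\alpha_s/4\pi)[z+W(x)]+\dots$.

The denominator of Eq.~(\ref{soft}) combines with real radiation. We allow
additional photons with total energy below $\Ec\ll\Lambda$ in the $B$ rest frame.
The virtual eikonal integrals are scaleless. After subtraction of its pole, the
real integral multiplies the rate by
\begin{align}
R&=1+\frac{\alpha Q_\ell^2}{2\pi}\int_{-1}^1dc\,
\frac{\beta^2(1-c^2)}{(1-\beta c)^2}\ln\frac{\Ec\sqrt{1-c^2}}{\mu}\nn\\
&\simeq1+\frac{\alpha Q_\ell^2}{\pi}
\left[2(\chi-1)\ln\frac{2\Ec}{\mu}-\chi^2+\chi+1-\frac{\pi^2}{6}\right],
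\label{R}
\end{align}
where $\beta$ is the lepton velocity and $\chi=\ln(2E_\ell/m_\ell)$.

We turn to the scale dependence. Eqs.~(\ref{K}) and (\ref{hard}) give, for both
spin states,
\begin{equation}
\frac{d\ln(KH_i)}{d\ln\mu}=\gamma_0+\frac{\alpha}{4\pi}
\Big[Q_\ell^2(4L_y-5)-4Q_uQ_\ell(1+L_\sigma)\Big],
\label{gam}
\end{equation}
where $\gamma_0$ is the anomalous dimension at $Q_\ell=0$.

The term in square brackets has no corrections of order $\alpha\alpha_s$ or
$\alpha\alpha_s^2$. To see this, recall that the infrared poles of an on-shell
amplitude come from a correlator of Wilson lines along its legs and from one
collinear factor for each massless leg \cite{BN}. The collinear factor of the $u$
quark does not contain $Q_\ell$. That of the lepton does not contain $\alpha_s$
at order $\alpha$. In the correlator, the abelian lines commute with the color
lines, so a photon with both ends on Wilson lines factors from all gluon
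exchanges. A photon with both ends on quark loops does not involve $Q_\ell$. The
remaining case is a photon joining a Wilson line to a closed quark loop. Color
and charge conjugation then require at least three gluons on the loop. This
term starts at $\alpha\alpha_s^3$ and is proportional to the sum of the light
quark charges, which vanishes for $u,d,s$.

The $Q_\ell^2$ term of Eq.~(\ref{gam}) cancels against the scale dependence of
$Z_\ell R^{1/2}$. As $J$ is independent of $Q_\ell$, the $Q_uQ_\ell$ term must
cancel against the soft functions. The same argument holds for a transverse
photon with $q^2=-Q^2$ of order $m_b\Lambda$, for which
$\tilde J=e^{-itQ^2/2E_\gamma}$ at tree level. The cancellation therefore holds
at each $t>0$, and
\begin{equation}
\frac{dS_i}{d\ln\mu}=\Big[-\mathcal H
+\frac{\alpha Q_uQ_\ell}{\pi}(1+L_\sigma)\Big]S_i\,,\qquad i=\parallel,\perp.
\label{rge}
\end{equation}
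Here $\mathcal H$ is the kernel for a neutral meson. At one loop it is the
Lange--Neubert kernel \cite{LN,BIK} with a shifted coupling,
\begin{equation}
\mathcal HS(t)=\frac{C_F\alpha_s+Q_u^2\alpha}{\pi}
\Big\{\Big[\ln(i\mu te^{\gamma_E})-\frac14\Big]S(t)
+\int_0^1\!\frac{u\,du}{1-u}\big[S(t)-S(ut)\big]\Big\}.
\end{equation}
The two soft functions do not mix. For fixed $\alpha$, the lepton multiplies
their evolution from $\mu_0$ to $\mu$ by
$(\mu/\mu_0)^{\alpha Q_uQ_\ell(1+L_\sigma)/\pi}$. In momentum space, soft
functions with an outgoing charge extend to negative $\omega$ \cite{BBTV2}. This
causes no complication here, because only $t>0$ enters Eq.~(\ref{fact}).

The functions $S_i$ are nonperturbative in general. They can be calculated for a
weakly bound meson, in which the spectator is on shell with momentum $m_qv$ and
$m_q\ll m_b$. We compute the photonic correction to $i\int_0^\infty dt\,S_i$ in
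Feynman gauge, relative to the tree value and in units of $\alpha/4\pi$. Let
$L_q=\ln(\mu/m_q)$ and $\cN=\Gamma(1+\epsilon)e^{\epsilon(2L_q+\gamma_E)}$.

The exchanges of the spectator with the lepton and with the $b$ quark are
$Q_uQ_\ell I(n_\ell)$ and $-Q_uQ_bI(-v)$, where
\begin{align}
I(w)&=16\pi^2i\int\!\frac{d^dk}{(2\pi)^d}
\frac{m_q\,(2m_q\,v\cdot w+\slashed w\slashed k)}
{k^2(k^2+2m_qv\cdot k)(w\cdot k+i0)(m_q+n\cdot k-i0)}\nn\\
&=2\cN\int_0^1\!da\int_0^\infty\!db\,
\frac{2v\cdot w-a\slashed w\slashed v-b\,w^2}
{[(av+bw)^2]^{1+\epsilon}\,(1-a-b\,n\cdot w-i0)}\,.
\end{align}
This matrix stands in the place of the round bracket in Eq.~(\ref{soft}), so that
$\slashed v\to-1$ on its left and $\slashed n\to0$ on its right. The second line
follows from the shift $k\to k-m_q(av+bw)$. The remaining dependence on
$n\cdot k$ drops out because $n^2=0$.

For $w=n_\ell$, put $\rho=a+2b$ and $c=1-a(1-\sigma)$. Then
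\begin{equation}
I(n_\ell)=\cN\int_0^1\frac{da}{a^{1+\epsilon}}\int_a^\infty
\frac{d\rho}{\rho^{1+\epsilon}}\,
\frac{2c-a\slashed n_{\ell\perp}}{c-\sigma\rho-i0}\,.
\end{equation}
For the first term we use
\begin{equation}
\int_a^\infty\frac{d\rho}{\rho^{1+\epsilon}}\frac{c}{c-\sigma\rho-i0}
=-\frac{\pi e^{\epsilon L_\sigma}}{\sin\pi\epsilon}
+\frac{a^{-\epsilon}}{\epsilon}+\ln(1-a)+\dots,
\end{equation}
where the omitted terms are $O(\epsilon)$ and vanish at $a=0$. The second term is
finite. With $u=\sigma a/(1-a)$, its integral is
\begin{equation}
\int_0^1\frac{da}{c}\Big(\ln\frac{1-a}{a}-L_\sigma\Big)
=\int_0^\infty\!du\,\frac{i\pi-\ln u}{(1+u)(\sigma+u)}
=\frac{L_\sigma^2+\pi^2}{2(1-\sigma)}\,.
\end{equation}
We find
\begin{equation}
I(n_\ell)=\cN\Big(\frac1{\epsilon^2}+\frac{2L_\sigma}{\epsilon}+L_\sigma^2\Big)
-\frac{\slashed n_{\ell\perp}}{2(1-\sigma)}\,(L_\sigma^2+\pi^2)\,.
\end{equation}

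For $w=-v$, the integrand depends only on $a-b$. Separating its two signs gives
\begin{equation}
I(-v)=2\cN\left[\int_0^1\!dr\,\frac{r-2}{r^{2+2\epsilon}}
-\int_0^\infty\!\frac{dr}{r^{2+2\epsilon}}\frac{2+r}{1+r}\right]
=\cN\Big(4-\frac2\epsilon\Big).
\end{equation}
The power divergence at $r=0$, which is dropped in dimensional regularization, is
the Coulomb exchange. It belongs to the bound state wave function.

The same parameterization gives the exchanges of the line $[tn,0]$ with the $b$
quark and with the spectator. They are, respectively,
\begin{align}
-Q_uQ_b\,\frac{2\cN}{\epsilon}\int_0^\infty\frac{db\,b^{-2\epsilon}}{1+b}
&=-Q_uQ_b\,\cN\Big(\frac1{\epsilon^2}+\frac{2\pi^2}{3}\Big),\nn\\
Q_u^2\,\frac{2\cN}{\epsilon}\int_0^1da\,a^{-2\epsilon}
&=Q_u^2\,\cN\Big(\frac2\epsilon+4\Big).
\end{align}
The field renormalization of the spectator adds
$-Q_u^2\cN(\frac{3}{2\epsilon}+2)$. All other graphs are scaleless. After summing
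and subtracting the poles, the corrections to $S_\parallel$ and $S_\perp$ are
\begin{align}
s_\parallel&=Q_u^2\Big(-2L_q^2+5L_q-\frac{3\pi^2}{4}-2\Big)
+Q_uQ_\ell\Big[4(1+L_\sigma)L_q+L_\sigma^2-\frac{2\pi^2}{3}-4\Big],\nn\\
s_\perp&=Q_uQ_\ell\,(L_\sigma^2+\pi^2)\,.
\label{wb}
\end{align}

The scale dependence of Eq.~(\ref{wb}), including its angular dependence and its
imaginary part, is exactly that required by Eq.~(\ref{rge}). An end-point
divergence of the $t$ integral would have produced an extra pole, and there is
none. With $Q_u^2\alpha\to C_F\alpha_s$, the first term reproduces the gluonic
correction to $\tilde f_B/\lambda_B$ for a nonrelativistic bound state \cite{BF}.
Finally, $s_\perp\neq0$ shows that the spin-flip term is present at leading
power.

\section{Decay Branching Ratios}

\subsection{$B\to\ell\nu_\ell\gamma$}

We have $|\langle qp\rangle[\nu|\slashed v|q\rangle|^2=M_B^4x^2\lambda^2(1-x)$.
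With the normalization fixed by the QCD limit \cite{BR}, the rate is
\begin{equation}
\frac{d^2\Gamma}{dx\,d\lambda}=\frac{\alpha G_F^2|V_{ub}|^2M_B^5}{16\pi^2}\,
x^3(1-x)\,\lambda^2\,|\mathcal F|^2R\,,\qquad 0\le\lambda\le1\,.
\end{equation}
The factorization fails for a soft lepton and for a lepton collinear to the
photon. Both cases lie at small $\lambda=\sigma y$, and their contribution to the
$\lambda$ integral is power suppressed.

We insert Eqs.~(\ref{K}), (\ref{jet}), (\ref{Z}), (\ref{Hpar}) and (\ref{R}), and
sort the terms by charges. The result is
\begin{equation}
\frac{d^2\Gamma}{dx\,d\lambda}=\frac{d^2\Gamma_{QCD}}{dx\,d\lambda}\,
\big(1+\delta_{EW}+\delta_\ell+\delta_{u\ell}+\delta_u+\delta_S\big),
\label{main}
\end{equation}
with
\begin{align}
\delta_{EW}&=\frac{2\alpha}{\pi}\ln\frac{M_Z}{m_b}\,,\\
\delta_\ell&=\frac{\alpha Q_\ell^2}{\pi}\Big[2(\chi-1)\ln\frac{\Ec}{E_\ell}
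+\frac32\chi-\ln y-\Li(1-y)-\frac{\pi^2}{6}-1\Big],\label{dl}\\
\delta_{u\ell}&=\frac{\alpha Q_uQ_\ell}{2\pi}\Big[4(1+\ln\sigma)\ln\frac{m_b}{\mu}
+\ln^2(x\lambda)-2\ln^2x-2\ln^2y+3\ln y\nn\\
&\hspace{1.9cm}+\frac{2-3x}{1-x}\ln x-2\Li(1-x)-2\Li(1-y)
-\frac{4\pi^2}{3}-\frac{15}{2}\Big],\label{dul}\\
\delta_u&=\frac{\alpha Q_u^2}{2\pi}\Big[c_1-\frac{\pi^2}{6}-1
+\lambda_B\int_0^\infty\frac{d\omega}{\omega}\,\phi_+(\omega)
\ln^2\frac{2E_\gamma\omega}{\mu^2}\Big],\\
\delta_S&=A_\parallel(\sigma)+\frac{A_\perp(\sigma)}{1-x}\,.
\end{align}
The two hadronic functions, taken at $\mu\sim1$~GeV, are
\begin{equation}
A_\parallel=2\,{\rm Re}\,\frac{\int_0^\infty dt\,(S_\parallel-S_0)}
{\int_0^\infty dt\,S_0}\,,\qquad
A_\perp=2\,{\rm Re}\,\frac{\int_0^\infty dt\,S_\perp}{\int_0^\infty dt\,S_0}\,.
\end{equation}
They do not depend on $m_b$, $m_\ell$, $\Ec$ or the particle energies. In
Eq.~(\ref{main}) we neglect terms of order $\alpha^2$, $\alpha\alpha_s$,
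$\alpha\Lambda/E_\gamma$ and $\alpha\Ec/\Lambda$. By Eq.~(\ref{rge}), the
coefficient of $\ln(m_b/\mu)$ in $\delta_{u\ell}$ is not corrected at order
$\alpha\alpha_s$ or $\alpha\alpha_s^2$.

The term $\delta_\ell$ is the correction for a point-like charge passing from the
heavy particle to the lepton. At $y=1$ it also governs the end point $x_e\to1$ of
the electron spectrum in muon decay, which provides a check. There the cut in
Eq.~(\ref{R}) depends on the angle, $\Ec/E_\ell=2(1-x_e)/(1+c)$. This adds
$\pi^2/6-1$ to the bracket in Eq.~(\ref{dl}) and gives
$(\alpha/\pi)[2(\chi-1)\ln(1-x_e)+\frac32\chi-2]$, in agreement with
Ref.~\cite{KS}.

In the weak binding limit, Eq.~(\ref{wb}) gives
\begin{equation}
A_\parallel=\frac{\alpha}{2\pi}\,{\rm Re}\,s_\parallel\,,\qquad
A_\perp=\frac{\alpha Q_uQ_\ell}{2\pi}\ln^2\sigma\,,
\label{Awb}
\end{equation}
apart from the constant Coulomb shift of the wave function, which we omit. The
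sum in Eq.~(\ref{main}) is then independent of $\mu$. The factors $(-i\pi)^2$ in
$U$ and in $s_\parallel$ together contribute $-\pi\alpha Q_uQ_\ell=1.5\%$. This is
the Sommerfeld enhancement for the lepton and the virtual $u$ quark. It appears
although the final state contains only one charged particle.

For the photon spectrum we average over $\lambda$ with the weight $3\lambda^2$.
Since $1-y=x(1-\lambda)$, the averages are rapidly convergent series in $x$,
obtained from
\begin{equation}
\langle(1-\lambda)^k\rangle=\binom{k+3}{3}^{-1},\qquad
\langle(1-\lambda)^k\ln\lambda\rangle
=-\binom{k+3}{3}^{-1}\sum_{j=3}^{k+3}\frac1j
\end{equation}
and $\langle\ln^2\lambda\rangle=2/9$. We take $\alpha=1/137$,
$m_b=M_B=5.28$~GeV, $\mu=1$~GeV, $\Ec=50$~MeV, and
$\phi_+=\omega e^{-\omega/\lambda_B}/\lambda_B^2$ with $\lambda_B=0.35$~GeV. The
shape of $\phi_+$ enters only the small term $\delta_u$. To estimate $\delta_S$ we
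use Eq.~(\ref{Awb}) with $m_q=0.35$~GeV. The results are given in Table~1.

\begin{table}[h]
\centering
\begin{tabular}{lrrrr}
\hline
$x$ & 0.4 & 0.6 & 0.8 & 1.0\\
\hline
$\delta_{EW}$ & $1.32$ & $1.32$ & $1.32$ & $1.32$\\
$\delta_{u\ell}$ & $1.45$ & $1.31$ & $1.21$ & $1.15$\\
$\delta_u$ & $-0.13$ & $-0.16$ & $-0.19$ & $-0.21$\\
$\delta_\ell$, $\ell=\mu$ & $-4.3$ & $-4.1$ & $-4.0$ & $-3.8$\\
$\delta_\ell$, $\ell=e$ & $-12.0$ & $-11.7$ & $-11.3$ & $-10.9$\\
\hline
$\delta_S$ (estimate) & $1.0$ & $1.0$ & $0.9$ & $0.9$\\
\hline
\end{tabular}
\caption{Corrections to $d\Gamma(B\to\ell\nu_\ell\gamma)/dx$ in percent.}
\end{table}

The entries vary slowly with $x$, so the integrated correction is insensitive to
the shape of the spectrum. For $E_\gamma>1$~GeV we obtain
\begin{align}
Br(B\to\mu\nu_\mu\gamma)&=Br_{QCD}\,(1+0.025-0.041+\delta_S)\,,\nn\\
Br(B\to e\nu_e\gamma)&=Br_{QCD}\,(1+0.025-0.116+\delta_S)\,.
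\label{br}
\end{align}
The first number is $\delta_{EW}+\delta_{u\ell}+\delta_u$ and the second is
$\delta_\ell$. For the electron, the neglected second order in $\delta_\ell$ is of
order one percent.

The estimate $\delta_S\simeq0.01$ changes by about $0.001$ when $m_q$ is varied
from $0.25$ to $0.5$~GeV. The $B$ meson is not weakly bound, however, and we
regard this estimate as uncertain by its full size. It cancels in the comparison
of the two leptons, where
\begin{equation}
\delta_e-\delta_\mu=\frac{\alpha}{\pi}\ln\frac{m_\mu}{m_e}
\Big(2\ln\frac{\Ec}{E_\ell}+\frac32\Big)\simeq-7.5\%\,.
\end{equation}

Once the point-like term $\delta_\ell$ has been accounted for, the remaining terms
raise the effective form factor by $1.2\%$, or by $1.7\%$ with the estimate of
$\delta_S$. A value of $\lambda_B$ extracted from the rate rises by roughly the
same fraction. For comparison, the three-loop matching corrections lower the
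form factor by $6\%$ at $E_\gamma=2.2$~GeV for the same $\phi_+$ \cite{Huang}.

\subsection{$B_{s(d)}\to\nu\bar\nu\gamma$}

For the neutral modes we set $Q_\ell=0$ and replace $Q_u$ by $-1/3$. Then
$K=Z_\ell=R=1$, with the weak scale corrections included in the Wilson
coefficient. There is no lepton Wilson line, so $S_\perp=0$ and $S_\parallel$ is
independent of the angle. Eq.~(\ref{qcd}) therefore keeps its form in
QCD$\times$QED, with $C_F\alpha_s\to C_F\alpha_s+\alpha/9$ at one loop. The rate
is
\begin{equation}
\frac{d\Gamma}{dx}=\frac{d\Gamma_{QCD}}{dx}
\Big(1+\frac14\,\delta_u+A_\parallel\Big),
\end{equation}
where $\delta_u$ is the expression for $Q_u=2/3$, evaluated with the parameters of
the neutral meson. With the inputs above, $\delta_u/4\simeq-0.04\%$, and the weak
binding estimate is $A_\parallel\simeq-0.08\%$.

The correction to these modes is thus of order $0.1\%$. In the ratio
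$Br(B_d\to\nu\bar\nu\gamma)/Br(B\to\ell\nu_\ell\gamma)$, $f_B$ and $\lambda_B$
cancel by isospin symmetry, but the correction in Eq.~(\ref{br}) remains almost
in full.

\section{Conclusions}

We have derived the QCD$\times$QED factorization of radiative leptonic $B$ decays
at large photon energy, and calculated all short-distance terms of relative
order $\alpha$. The lepton leaves the jet function unchanged. It multiplies the
evolution of the soft functions by an angle-dependent factor, and it generates a
spin-flip distribution amplitude that is absent in QCD.

For $B\to\ell\nu_\ell\gamma$ with $E_\gamma>1$~GeV, the terms from scales above
1~GeV add $2.5\%$ to the point-like correction. This is about twice the effect of
the electroweak logarithm alone. The hadronic remainder is defined by
Eq.~(\ref{soft}). We have estimated it at $1\%$, and its actual value requires a
nonperturbative calculation. The uncertainties from $\lambda_B$ and from QCD
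power corrections are still larger than these effects, and our result does not
reduce them. It supplies the electromagnetic part of the leading-power amplitude,
which is needed together with the three-loop QCD terms for a determination of
$\lambda_B$ at the percent level.

\begin{thebibliography}{99}
\bibitem{BGW} G.~Burdman, T.~Goldman and D.~Wyler, Phys. Rev. D {\bf 51}, 111
(1995).
\bibitem{GLZ} C.~Q.~Geng, C.~C.~Lih and W.-M.~Zhang, hep-ph/9710323.
\bibitem{KPY} G.~P.~Korchemsky, D.~Pirjol and T.-M.~Yan, Phys. Rev. D {\bf 61},
114510 (2000).
\bibitem{DGS} S.~Descotes-Genon and C.~T.~Sachrajda, Nucl. Phys. B {\bf 650}, 356
(2003).
\bibitem{LPW} E.~Lunghi, D.~Pirjol and D.~Wyler, Nucl. Phys. B {\bf 649}, 349
(2003).
\bibitem{BHLN} S.~W.~Bosch, R.~J.~Hill, B.~O.~Lange and M.~Neubert, Phys. Rev. D
{\bf 67}, 094014 (2003).
\bibitem{Fael} M.~Fael {\it et al.}, Phys. Rev. D {\bf 110}, 056011 (2024).
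\bibitem{Huang} Y.-K.~Huang, Y.~Ji, B.-X.~Shi, X.~Wang, Y.-M.~Wang and Y.-X.~Wei,
arXiv:2611.18202.
\bibitem{Liu} Z.~L.~Liu, G.~Tang and Z.-Y.~Wang, arXiv:2611.18206; Y.~Ji,
B.-X.~Shi, X.~Wang and Y.-M.~Wang, arXiv:2611.18204.
\bibitem{BR} M.~Beneke and J.~Rohrwild, Eur. Phys. J. C {\bf 71}, 1818 (2011).
\bibitem{BBJW} M.~Beneke, V.~M.~Braun, Y.~Ji and Y.-B.~Wei, JHEP {\bf 07}, 154
(2018).
\bibitem{Cui} B.-Y.~Cui, Y.-L.~Shen, C.~Wang and Y.-B.~Wei, Eur. Phys. J. C
{\bf 85}, 1052 (2025).
\bibitem{lat} X.-Y.~Han {\it et al.}, arXiv:2410.18654 and arXiv:2605.10946.
\bibitem{exp} Belle Collaboration, Phys. Rev. D {\bf 98}, 112016 (2018); LHCb
Collaboration, arXiv:2607.12825.
\bibitem{BKV} Yu.~M.~Bystritsky, E.~A.~Kuraev and E.~P.~Velicheva, Phys. Rev. D
{\bf 69}, 114004 (2004).
\bibitem{BBS} M.~Beneke, C.~Bobeth and R.~Szafron, JHEP {\bf 10}, 232 (2019).
\bibitem{BBTV} M.~Beneke, P.~B\"oer, J.-N.~Toelstede and K.~K.~Vos, JHEP
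{\bf 11}, 081 (2020).
\bibitem{BBFV} M.~Beneke, P.~B\"oer, G.~Finauri and K.~K.~Vos, arXiv:2107.03819.
\bibitem{CKN} C.~Cornella, M.~K\"onig and M.~Neubert, arXiv:2212.14430.
\bibitem{CFKN} C.~Cornella, M.~Ferr\'e, M.~K\"onig and M.~Neubert,
arXiv:2601.14361. Our $K$ is their Eq.~(2.4) with $\kappa=-4$.
\bibitem{BBTV2} M.~Beneke, P.~B\"oer, J.-N.~Toelstede and K.~K.~Vos,
arXiv:2204.09091.
\bibitem{FN} M.~Ferr\'e and M.~Neubert, arXiv:2609.01718.
\bibitem{Sirlin} A.~Sirlin, Nucl. Phys. B {\bf 196}, 83 (1982).
\bibitem{BFPS} C.~W.~Bauer, S.~Fleming, D.~Pirjol and I.~W.~Stewart, Phys. Rev. D
{\bf 63}, 114020 (2001).
\bibitem{BM} T.~Becher and K.~Melnikov, JHEP {\bf 06}, 084 (2007).
\bibitem{BN} T.~Becher and M.~Neubert, Phys. Rev. D {\bf 79}, 125004 (2009).
\bibitem{LN} B.~O.~Lange and M.~Neubert, Phys. Rev. Lett. {\bf 91}, 102001 (2003).
\bibitem{BIK} V.~M.~Braun, D.~Yu.~Ivanov and G.~P.~Korchemsky, Phys. Rev. D
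{\bf 69}, 034014 (2004).
\bibitem{BF} G.~Bell and T.~Feldmann, arXiv:0802.2221.
\bibitem{KS} T.~Kinoshita and A.~Sirlin, Phys. Rev. {\bf 113}, 1652 (1959).
\end{thebibliography}

\end{document}
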